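\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Cur}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Currents and the complement of a toric arrangement]{An algebra of currents and the rational homotopy type of the complement of a toric arrangement}
\author{Claude}
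\date{Autonomous unpublished manuscript}

\begin{abstract}
De Concini and Gaiffi proved that the poset of layers of a toric arrangement, labelled by the lattices of the layers, determines the rational homotopy type of the complement. We give a short proof which needs neither a compactification nor mixed Hodge theory. It produces an explicit model over $\Q$ made of polyhedral cones.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T$ is a complex algebraic torus of dimension $n$ and $X^*(T)$ is its lattice of characters. A direct summand $\Gamma$ of $X^*(T)$ cuts out the subtorus
\[
T_\Gamma=\{t\in T\mid \chi(t)=1\text{ for all }\chi\in\Gamma\}.
\]
A coset $K$ of $T_\Gamma$ is called a \emph{layer}, and we write $\Gamma_K=\Gamma$. A \emph{toric arrangement} is a finite family $\A$ of layers of arbitrary positive codimensions, and $\M(\A)$ is the complement of their union. The connected components of the intersections of members of $\A$ form a larger arrangement $\tilde\A$ with the same complement.

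We give a new proof of a theorem of De Concini and Gaiffi \cite[Theorem 5.5]{DG}. It says that the rational homotopy type of $\M(\A)$, meaning its Sullivan minimal model over $\Q$, can be recovered from
\begin{enumerate}
\item the poset $\tilde\A$, under reverse inclusion;
\item the labelling $K\mapsto\Gamma_K\subset X^*(T)$ of its elements.
\end{enumerate}
As in \cite{DG}, these are called the \emph{combinatorial data} of $\A$, and the theorem is proved by building a rational model of $\M(\A)$ out of them.

When the members of $\A$ are hypersurfaces, the cohomology of $\M(\A)$ was described in terms of logarithmic forms by De Concini and Procesi \cite{DP}. In that case the theorem follows from the formality of $\M(\A)$, due to Dupont \cite{Du}, and from the presentation of the cohomology ring in \cite{CDDMP}. The proof in \cite{DG} for arbitrary codimensions rests on four earlier results: the construction of projective wonderful models \cite{DG1}, the computation of the cohomology rings of their strata \cite{DG2}, Morgan's theorem on complements of normal crossing divisors \cite{Mo}, and the presentation of the resulting algebra by Moci and Pagaria \cite{MP}. A limit over fans then removes the choices made. Zakharov's model for arrangements in a compact variety \cite{Za} would allow one to omit the blowups. It still requires a compactification of $T$ adapted to $\A$, and it relies on the theory of mixed Hodge diagrams.

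Our argument stays inside $T$. The current of integration on a layer is divisible by the wedge of the forms $d\chi/\chi$, with $\chi$ running through a basis of its lattice. So either two layers are transversal, and their currents can be multiplied, or the two currents have a common factor of degree one, and their product ought to be zero. This gives a strictly commutative algebra of currents, in which each layer has an ideal. The Mayer--Vietoris complex of these ideals is a model of $\M(\A)$. We then average over the maximal compact subgroup of $T$ and shrink the noncompact directions. These operations respect products and cohomology, and they forget the positions of the layers. What remains is an algebra $N(\A)$ of polyhedral cones.

Besides de Rham theory and the elements of the theory of minimal models, we use two textbook facts on wave front sets \cite{Ho} and the theorem of Halperin and Stasheff on extension of scalars \cite{HS}. A descent from $\CC$ to $\Q$ of this kind is also part of Morgan's theorem.

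Several of the ideas have precedents. The use of holomorphic forms to make products vanish exactly goes back to Arnold and Brieskorn \cite{Br}, and the use of a K\"ahler identity to compare algebras of forms goes back to \cite{DGMS}. The Mayer--Vietoris algebra has the shape of the models of Yuzvinsky \cite{Yu} and Zakharov \cite{Za}. Passing from currents on a torus to polyhedral objects by averaging and rescaling is familiar from the theory of tropical currents \cite{BH,Ba}, and our algebra of cones plays the part of the extension of the ring of conditions in \cite{DG}. The additive splitting in the last section is a form of those in \cite{ZZ,MP}.

Section \ref{sec:currents} collects what we need about currents. Section \ref{sec:algebras} introduces the algebras attached to $T$ alone and computes their cohomology. The arrangement enters in Section \ref{sec:toric}, where $N(\A)$ is defined and shown to be a model over $\CC$. In Section \ref{sec:rational} we descend to $\Q$ (Proposition \ref{model}) and conclude with Theorem \ref{main}.

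\section{Currents on a torus, recollections}\label{sec:currents}

Let $S$ be the maximal compact subgroup of $T$ and let $V=\hom(X^*(T),\R)$. As a real Lie group $T=S\times V$, and the projection $\Log:T\to V$ is given by $\langle\chi,\Log t\rangle=\log|\chi(t)|$. The letters $\Gamma,\Delta$ always stand for direct summands of $X^*(T)$, and $\Gamma\vee\Delta$ is the smallest direct summand containing both. We write $V_\Gamma=\Log T_\Gamma$, and $\pi_\Gamma:T\to T/T_\Gamma$ for the quotient map. A subscript $\CC$ denotes complexification.

The forms $\omega_\chi=\frac1{2\pi i}\frac{d\chi}\chi$ generate over $\Q$ an exterior algebra $\Lambda$, which maps isomorphically onto $H^*(T,\Q)$. Let $\omega_\Gamma$ be the wedge of the $\omega_\chi$ over a basis of $\Gamma$; it is well defined up to sign. Then
\begin{equation}\label{wedge}
\omega_\Gamma\wedge\omega_\Delta=0\ \text{ if }\Gamma\cap\Delta\ne0,
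\qquad
\omega_\Gamma\wedge\omega_\Delta\in\Z\,\omega_{\Gamma\vee\Delta}\ \text{ if }\Gamma\cap\Delta=0.
\end{equation}

For an oriented manifold $U$, let $\Omega(U)$ be the algebra of smooth complex forms and $\Cur(U)$ the complex of currents, that is, of forms with distribution coefficients. The inclusion $\Omega(U)\subset\Cur(U)$ is a quasi-isomorphism \cite{dR}. Currents can be pulled back by submersions, can be pushed forward by maps which are proper on their support, and have an external product $\boxtimes$. On $T$ we always take coefficients in a translation invariant frame. A current on a torus is \emph{tempered} if its coefficients lift to tempered distributions on the universal cover.

The forms $\omega_\chi$ and $d\log|\chi|$ span the invariant $1$-forms. Hence $\lambda\otimes c\mapsto\lambda\wedge\Log^*c$ identifies $\Lambda\otimes_\Q\Cur(V)$ with the complex of $S$-invariant currents. Averaging over $S$ is a projection
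\[
\av:\Cur(T)\to\Lambda\otimes_\Q\Cur(V).
\]
It is a quasi-isomorphism, because the inclusion of $\Lambda_\CC$ in either side is one.

Call a current on an open subset of $T$ \emph{$\Gamma$-regular} if its wave front set is conormal to the cosets of $T_\Gamma$. Thus $0$-regular means smooth, pullbacks by $\pi_\Gamma$ are $\Gamma$-regular, and differentiation preserves $\Gamma$-regularity. Write $\alpha_\epsilon$ for the convolution of $\alpha$ with a standard mollifier of radius $\epsilon$; it is defined near any given compact set once $\epsilon$ is small. We use the following two facts.
\begin{enumerate}
\item[(W1)] If $\alpha$ is $\Gamma$-regular, $\beta$ is $\Delta$-regular and $\Gamma\cap\Delta=0$, then $\alpha_\epsilon\wedge\beta_\epsilon$ converges to a $(\Gamma\vee\Delta)$-regular current. For three factors whose lattices are in direct sum, this product is associative.
\item[(W2)] If $\Box$ is an elliptic operator with constant coefficients and $\Box\alpha$ is $\Gamma$-regular, then so is $\alpha$.
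\end{enumerate}
The first is the product theorem for distributions, together with its sequential continuity \cite[Theorems 8.2.3, 8.2.4 and 8.2.10]{Ho}. It applies since the two conormal spaces meet only in $0$. The second is elliptic regularity \cite[Theorem 8.3.1]{Ho}.

Our cohomology computations use two homotopies. For the first, fix a basis $z_1,\dots,z_n$ of $X^*(T)$ and set $w_j=\log z_j$. Let $\partial_j,\bar\partial_j$ be the derivatives of the coefficients with respect to $w_j,\bar w_j$, and let $\iota_j$ be contraction with $\partial/\partial\bar w_j$. Put
\[
\vartheta=\sum_j\iota_j\partial_j,\qquad \Box=\sum_j\bar\partial_j\partial_j.
\]
Since $\omega_\Gamma$ is holomorphic and invariant, we have $\vartheta(\omega_\Gamma\wedge\gamma)=\pm\omega_\Gamma\wedge\vartheta\gamma$.

\begin{proposition}\label{laplace}
Let $F'\subset F$ be complexes of currents on an open subset of $T$, both stable under $\vartheta$. If $\Box$ is bijective on $F/F'$, then $F/F'$ is acyclic.
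\end{proposition}
\begin{proof}
Cartan's formula $d\iota_j+\iota_jd=\bar\partial_j$ gives $d\vartheta+\vartheta d=\Box$. So $\Box$ acts on the cohomology of $F/F'$ both bijectively and as zero.
\end{proof}

The second homotopy sweeps along a half-line. Let $c\in\Cur(V)$ and $u\in V$, and suppose that the map $(s,v)\mapsto v+su$ is proper on $[0,\infty)\times\supp c$. Let $h_uc$ be the pushforward of $[0,\infty)\times c$ by this map. With a suitable sign, depending only on the degree, Stokes' formula reads
\begin{equation}\label{sweep}
dh_uc+h_udc=c.
\end{equation}
Suppose that $c=[\sigma]$ is the current of integration on an oriented convex polyhedron. Then $h_uc=0$ if $u$ is parallel to the affine hull of $\sigma$, and $h_uc=\pm[\sigma+\R_{\ge0}u]$ otherwise. We let $h_u$ act on $\Lambda\otimes_\Q\Cur(V)$ through the second factor.

\section{Some differential graded algebras}\label{sec:algebras}

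A DGA is a $\Z$-graded, graded commutative differential algebra with unit. The first one we need enlarges the de Rham algebra of an open set $U\subset T$.

\begin{definition}
Let $\E^\Gamma(U)$ be the space of currents $\omega_\Gamma\wedge\gamma$ on $U$ with $\gamma$ a $\Gamma$-regular current, and let $\E(U)=\sum_\Gamma\E^\Gamma(U)\subset\Cur(U)$.
\end{definition}

\begin{proposition}\label{big}
The product $\alpha\beta=\lim_{\epsilon\to0}\alpha_\epsilon\wedge\beta_\epsilon$ makes $\E(U)$ a DGA. The inclusions $\Omega(U)\subset\E(U)\subset\Cur(U)$ are quasi-isomorphisms.
\end{proposition}
\begin{proof}
Each $\E^\Gamma(U)$ is stable under $d$ and $\vartheta$, and $\E^0(U)=\Omega(U)$. Take $\alpha\in\E^\Gamma(U)$ and $\beta\in\E^\Delta(U)$. Convolution preserves divisibility by $\omega_\Gamma$. So if $\Gamma\cap\Delta\neq0$, then $\alpha_\epsilon\wedge\beta_\epsilon=0$ by \eqref{wedge}. Otherwise the limit exists and lies in $\E^{\Gamma\vee\Delta}(U)$, by (W1) and \eqref{wedge}. By bilinearity the limit exists on all of $\E(U)$. Commutativity and the Leibniz rule pass to the limit. Associativity follows from (W1) if the three lattices are in direct sum; if they are not, both bracketings are zero.

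It remains to check that $\Box$ is bijective on $\E(U)/\Omega(U)$ and to apply Proposition \ref{laplace}. It is injective by (W2). Given a $\Gamma$-regular $\gamma$, write it as a locally finite sum of compactly supported currents $\gamma_k$. Cutting off a fundamental solution of $\Box$ gives distributions $g_k$, supported as close to $1\in T$ as we like, with $\Box g_k-\delta_1$ smooth. If their supports are small enough, $\gamma'=\sum g_k*\gamma_k$ is a locally finite sum on $U$, and $\Box\gamma'-\gamma$ is smooth. By (W2), $\gamma'$ is $\Gamma$-regular. Thus $\omega_\Gamma\wedge\gamma'$ is a preimage of $\omega_\Gamma\wedge\gamma$ modulo smooth forms.
\end{proof}

We now single out three subalgebras of $\E(T)$. Call a current \emph{$\Gamma$-basic} if it has the form $\omega_\Gamma\wedge\pi_\Gamma^*\gamma$ with $\gamma$ tempered. Equivalently, it is a combination of the forms $\omega_\Gamma\wedge\bar\omega_{\chi_1}\wedge\dots\wedge\bar\omega_{\chi_q}$, $\chi_i\in\Gamma$, with tempered $T_\Gamma$-invariant coefficients. Such currents lie in $\E^\Gamma(T)$, and they form a space stable under $d$, $\vartheta$ and $\av$. Examples are the currents
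\begin{equation}\label{gen}
\omega_\Gamma[\sigma]:=\omega_\Gamma\wedge\Log^*[\sigma],\qquad \sigma+V_\Gamma=\sigma,
\end{equation}
where $\sigma\subset V$ is a nonempty oriented convex polyhedron, possibly unbounded.

\begin{definition}
\begin{enumerate}
\item Let $P^\Gamma$ be the $\Q$-span of the currents \eqref{gen}, and let $P=\sum_\Gamma P^\Gamma$.
\item Let $N\subset P$ be the $\Q$-span of the currents \eqref{gen}, for all $\Gamma$, in which $\sigma$ is a cone with apex $0$.
\item Let $\D^\Gamma$ be the space of $\Gamma$-basic currents with average in $P^\Gamma_\CC$, and let $\D=\sum_\Gamma\D^\Gamma$.
\end{enumerate}
\end{definition}

Here $P_\CC$ is identified with the complex span of $P$. This is legitimate because, as a common subdivision shows, the linear relations among the currents $[\sigma]$ are defined over $\Q$.

Let $\sigma_\infty$ be the recession cone of $\sigma$. As $\epsilon\to0^+$, the current $[\epsilon\sigma]$ tends to $[\sigma_\infty]$ if $\dim\sigma_\infty=\dim\sigma$, and to $0$ otherwise. Indeed, translating $\sigma$ does not affect the limit, and if $0\in\sigma$ the sets $\epsilon\sigma$ decrease to $\sigma_\infty$. The limit of the homotheties of $V$ therefore defines a projection, commuting with $d$,
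\[
\rec:P\to N,\qquad \omega_\Gamma[\sigma]\mapsto\lim_{\epsilon\to0^+}\omega_\Gamma[\epsilon\sigma].
\]

\begin{proposition}\label{hom}
The spaces $N$ and $P$ are sub-DGAs of $\E(T)$ over $\Q$, and $\D$ is one over $\CC$. The projections $\av:\D\to P_\CC$ and $\rec:P\to N$ are homomorphisms of DGAs.
\end{proposition}
\begin{proof}
All three spaces are stable under $d$, since $d(\omega_\Gamma[\sigma])=\pm\omega_\Gamma[\partial\sigma]$. Let $\alpha=\pi_\Gamma^*\alpha'$ be $\Gamma$-basic and let $\beta=\pi_\Delta^*\beta'$ be $\Delta$-basic. If $\Gamma\cap\Delta\ne0$, all the products to be considered vanish. Otherwise
\[
\pi=(\pi_\Gamma,\pi_\Delta):T\to T/T_\Gamma\times T/T_\Delta
\]
is surjective, and
\begin{equation}\label{tensor}
\alpha\beta=\pi^*(\alpha'\boxtimes\beta').
\end{equation}
This current is $(\Gamma\vee\Delta)$-basic. As $\pi(S)$ is the product of the two maximal compact subgroups, we get $\av(\alpha\beta)=\av(\alpha)\av(\beta)$. For the generators \eqref{gen}, formula \eqref{tensor} becomes
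\[
\omega_\Gamma[\sigma]\cdot\omega_\Delta[\tau]=\pm(\omega_\Gamma\wedge\omega_\Delta)[\sigma\cap\tau].
\]
In suitable linear coordinates $\sigma\cap\tau$ is the cartesian product of $\sigma/V_\Gamma$, $\tau/V_\Delta$ and $V_{\Gamma\vee\Delta}$, and recession cones commute with cartesian products. All the claims follow.
\end{proof}

\begin{proposition}\label{torus}
The inclusions $\Lambda\subset N\subset P$ and $P_\CC\subset\D\subset\Cur(T)$ are quasi-isomorphisms. Hence so are $\rec:P\to N$ and $\av:\D\to P_\CC$.
\end{proposition}
\begin{proof}
Grade $P$ and $N$ by the codimension of $\sigma$, which $d$ raises by one. The cocycles of codimension $0$ have constant coefficients, so they form $\Lambda$. Given a cocycle $z$ of positive codimension, choose $u$ parallel to none of the affine hulls of the polyhedra occurring in $z$. Then $z=dh_uz$ by \eqref{sweep}. If $\sigma$ is $V_\Gamma$-invariant, or is a cone, then the same holds for $\sigma+\R_{\ge0}u$. So $h_uz$ lies in $P$, and it lies in $N$ if $z$ does. This settles $\Lambda\subset N\subset P$.

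Next, $\D=P_\CC\oplus Z$, where $Z$ is the sum over $\Gamma$ of the spaces of $\Gamma$-basic currents of average zero. Lift a tempered distribution of average zero to the universal cover, with coordinates $(\operatorname{Re}w,\operatorname{Im}w)$. Its Fourier transform is supported on $\R^n\times(\Z^n\setminus\{0\})$, hence in $\{|\xi|\ge1\}$, and $\Box$ multiplies it by $-|\xi|^2/4$. So $\Box$ is invertible on such distributions: the inverse multiplies the Fourier transform by a smooth function equal to $-4|\xi|^{-2}$ for $|\xi|\ge1/2$. This inverse commutes with translations, so it preserves $T_\Gamma$-invariance. Thus $\Box$ is bijective on $Z$, and $Z$ is acyclic by Proposition \ref{laplace}.

Finally, $\D\subset\Cur(T)$ is a quasi-isomorphism because the inclusions of $\Lambda_\CC$ in both are.
\end{proof}

\section{Toric arrangements}\label{sec:toric}

To a layer $K$, possibly equal to $T$, we attach four subcomplexes of $\Cur(T)$:
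\begin{itemize}
\item $\Cur_K$ is the image of the injective pushforward map $\Cur(K)\to\Cur(T)$;
\item $\D_K=\sum_{\Gamma\supset\Gamma_K}(\D^\Gamma\cap\Cur_K)$;
\item $P_K$ is spanned by the generators \eqref{gen} of $P$ with $\sigma\subset\Log K$;
\item $N_K$ is spanned by the generators of $N$ with $\sigma\subset V_{\Gamma_K}$.
\end{itemize}
In the last two cases $\Gamma\supset\Gamma_K$ holds automatically. All four complexes grow with $K$, and $N_K$ depends only on the lattice $\Gamma_K$.

\begin{proposition}\label{layer}
The inclusion $\D_K\subset\Cur_K$ is a quasi-isomorphism. The maps $\av$ and $\rec$ restrict to surjective quasi-isomorphisms $\D_K\to(P_K)_\CC$ and $P_K\to N_K$.
\end{proposition}
\begin{proof}
Split $T=T'\times T''$ so that $K=T'\times\{p\}$. Let $\delta_p$ be the current of integration on the point $p\in T''$; its average is $\pm\omega_{\Gamma_K}[\Log p]$. The summands containing $\Gamma_K$ are the $\Gamma=\Gamma'\oplus\Gamma_K$ with $\Gamma'$ a summand of $X^*(T')$. A current $\alpha\boxtimes\delta_p$ is $\Gamma$-basic exactly when $\alpha$ is $\Gamma'$-basic, and its average is $\av\alpha\boxtimes\av\delta_p$. Writing $\D',P',N'$ for the algebras of the torus $T'$, we obtain
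\[
\Cur_K=\Cur(T')\boxtimes\delta_p,\quad
\D_K=\D'\boxtimes\delta_p,\quad
P_K=P'\boxtimes\av\delta_p,\quad
N_K=N'\boxtimes\rec(\av\delta_p).
\]
The statement is now Proposition \ref{torus} for $T'$.
\end{proof}

The next result says that after averaging, a product is shared equally among the components of an intersection.

\begin{proposition}\label{product}
Let $K,L$ be layers, $\alpha\in\D_K$ and $\beta\in\D_L$. Then $\alpha\beta=\sum_{W\in\pi_0(K\cap L)}\gamma_W$, where
\[
\gamma_W\in\D_W,\qquad \av\gamma_W=\frac{\av(\alpha)\av(\beta)}{|\pi_0(K\cap L)|}.
\]
\end{proposition}
\begin{proof}
We may assume that $\alpha\in\D^\Gamma\cap\Cur_K$ and $\beta\in\D^\Delta\cap\Cur_L$, with $\Gamma\supset\Gamma_K$ and $\Delta\supset\Gamma_L$. If $\Gamma\cap\Delta\neq0$, take $\gamma_W=0$. Otherwise use \eqref{tensor}. The current $\alpha'\boxtimes\beta'$ is pushed forward from $Y=K/T_\Gamma\times L/T_\Delta$, so $\alpha\beta$ is pushed forward from $\pi^{-1}(Y)=K\cap L$. Let $\gamma_W\in\Cur_W$ be its part on $W$.

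Since $Y$ is connected, $\ker\pi$ permutes the components $W$ transitively. So does $S\cap\ker\pi$, because $\ker\pi$ is the product of this group and a vector space. These translations fix $\alpha\beta$, so they permute the $\gamma_W$. Hence all the $\gamma_W$ have the same average, and the formula follows from Proposition \ref{hom}. In particular $\av\gamma_W\in P_\CC^{\Gamma\vee\Delta}$.

Being distinct $S$-translates of $W$, the components map to distinct points of the compact torus $T/(V\cdot T_{\Gamma_W})$. So $\gamma_W=f\alpha\beta$, with $f$ the pullback of a smooth function on that torus. Such an $f$ is $T_{\Gamma\vee\Delta}$-invariant and has bounded derivatives. Therefore $\gamma_W$ is $(\Gamma\vee\Delta)$-basic, and it lies in $\D_W$.
\end{proof}

Now let $\A$ be a toric arrangement and $M=\M(\A)$. Number the members of $\tilde\A$ as $K_1,\dots,K_m$, and put $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=T$. By a \emph{system} $F$ we mean a family of complexes $F_W$, indexed by $W\in\tilde\A\cup\{T\}$, such that $F_W$ is a subcomplex of $F_{W'}$ whenever $W\subset W'$. Its Mayer--Vietoris complex is
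\[
F(\A)=\bigoplus_{I\subset\{1,\dots,m\}}\ \bigoplus_{W\in\pi_0(K_I)}e_{I,W}F_W,\qquad \deg e_{I,W}=-|I|.
\]
For $I=\{i_1<\dots<i_k\}$ the differential is
\begin{equation}\label{diff}
d(e_{I,W}a)=\sum_{s=1}^k(-1)^{s-1}e_{I\setminus i_s,W_s}\,a+(-1)^ke_{I,W}\,da,
\end{equation}
where $W_s$ is the component of $K_{I\setminus i_s}$ containing $W$. Filtering by $|I|$ shows that a map of systems which is a quasi-isomorphism for every $W$ induces a quasi-isomorphism of Mayer--Vietoris complexes.

Let $\bigwedge(e_1,\dots,e_m)$ be the exterior algebra with $\deg e_i=-1$ and $de_i=1$. Its ordered monomials satisfy $e_Ie_J=\varepsilon(I,J)e_{I\cup J}$, with $\varepsilon(I,J)\in\{0,\pm1\}$. Since the components of $K_I$ are disjoint, $e_{I,W}\alpha\mapsto e_I\otimes\alpha$ embeds $\D(\A)$ in the DGA $\bigwedge(e_1,\dots,e_m)\otimes\D$. If $K\in\pi_0(K_I)$ and $L\in\pi_0(K_J)$, the components of $K\cap L$ are components of $K_{I\cup J}$. So $\D(\A)$ is a sub-DGA, by Proposition \ref{product}.

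\begin{definition}
The algebra $N(\A)$ is the Mayer--Vietoris complex of the system $(N_W)$, with the product
\begin{equation}\label{prod}
e_{I,K}a\cdot e_{J,L}b=\sum_{W\in\pi_0(K\cap L)}\frac{(-1)^{|J|\deg a}\,\varepsilon(I,J)}{|\pi_0(K\cap L)|}\;e_{I\cup J,W}\,ab.
\end{equation}
\end{definition}

For example, let $\A$ consist of $m$ points of $\CC^*$, and put $\omega=\omega_z$. Then $N(\A)$ has a basis consisting of $1$ in degree $0$, of $\omega[\R_{\ge0}]$, $\omega[\R_{\le0}]$ and the $m$ elements $e_{\{i\},K_i}\omega[0]$ in degree $1$, and of $\omega[0]$ in degree $2$. Each basis element of degree $1$ has differential $\pm\omega[0]$.

\begin{theorem}\label{complex}
$N(\A)$ is a DGA over $\Q$, and there are quasi-isomorphisms of DGAs
\[
\Omega(M)\hookrightarrow\E(M)\xleftarrow{\ r\ }\D(\A)\xrightarrow{\ \rec\circ\av\ }N(\A)_\CC.
\]
Here $r$ restricts the term with $I=\emptyset$ to $M$ and sends the other terms to zero.
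\end{theorem}
\begin{proof}
The first arrow is given by Proposition \ref{big}. The third is a surjective quasi-isomorphism by Proposition \ref{layer}, and it is multiplicative by Propositions \ref{hom} and \ref{product}. In particular $N(\A)$ inherits the axioms of a DGA.

The currents in $\Cur_{K_i}$ vanish on $M$. So $r$ is a homomorphism of DGAs, and the same rule defines a map of complexes $r:\Cur(\A)\to\Cur(M)$. By Propositions \ref{big} and \ref{layer}, it suffices to show that the latter is a quasi-isomorphism. This is the usual Mayer--Vietoris principle. With $j:M\to T$ the inclusion, the sequence of sheaves
\[
0\to j_!\CC_M\to\CC_T\to\bigoplus_{|I|=1}\CC_{K_I}\to\bigoplus_{|I|=2}\CC_{K_I}\to\cdots
\]
is exact, since its stalk at a point outside $M$ is the augmented cochain complex of a simplex. Resolve by smooth forms and take sections with compact support. We find that extension by zero is a quasi-isomorphism from $\Omega_c(M)$ to the total complex $\bigoplus_I\Omega_c(K_I)$. Its transpose is $r$, which is then a quasi-isomorphism by Poincar\'e duality on $M$ and on the $K_I$.
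\end{proof}

\section{Rational classes and the rational homotopy type of $\M(\A)$}\label{sec:rational}

To pass from $\CC$ to $\Q$ we only need an additive statement.

\begin{proposition}\label{rational}
The isomorphism $H^*(N(\A))_\CC\simeq H^*(M,\CC)$ given by Theorem \ref{complex} maps $H^*(N(\A))$ onto $H^*(M,\Q)$.
\end{proposition}
\begin{proof}
We use two more systems. Let $B_K$ be the complex of locally finite smooth singular chains in $K$ with rational coefficients, which computes Borel--Moore homology. We choose its grading and signs so that integration $B_K\to\Cur_K$ is a map of complexes. Let $\overline\Cur_K=\av(\Cur_K)$. By the product decomposition in the proof of Proposition \ref{layer}, we have $\overline\Cur_K=\omega_{\Gamma_K}\Lambda\otimes_\Q\Cur(\Log K)$, and the maps
\[
(B_K)_\CC\longrightarrow\Cur_K\xrightarrow{\ \av\ }\overline\Cur_K\hookleftarrow(P_K)_\CC
\]
are quasi-isomorphisms. Moreover $H^*(B_K)$ and $H^*(P_K)$ have the same image in $H^*(\overline\Cur_K)$. In the notation of that proof, this image is $H^*(T',\Q)\boxtimes\av\delta_p$.

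The term with $I=\emptyset$ of a cocycle of $B(\A)$ is a rational chain in $T$ with boundary in $T\setminus M$, so its restriction to $M$ represents a rational class. Hence the isomorphism $H^*(B(\A))_\CC\to H^*(M,\CC)$ induced by $r$ maps $H^*(B(\A))$ into $H^*(M,\Q)$, and therefore onto it. As $\rec$ is defined over $\Q$, it remains to prove that $H^*(B(\A))$ and $H^*(P(\A))$ have the same image in $H^*(\overline\Cur(\A))$. We reduce this to the case of a single layer, just treated.

Fix $W\in\tilde\A\cup\{T\}$. The lattices $\Gamma_K$ of the members $K\supsetneq W$ of $\tilde\A\cup\{T\}$ have smaller rank than $\Gamma_W$, so some $\chi\in\Gamma_W$ lies in none of them. For $K\supset W$ put
\[
K^+=\{t\in K\mid |\chi(t)|\ge|\chi(W)|\}.
\]
Let $B_K^+$ consist of the chains in $K^+$, let $P_K^+$ be spanned by the generators with $\sigma\subset\Log K^+$, and let $\overline\Cur{}_K^+$ consist of the elements of $\overline\Cur_K$ supported over $\Log K^+$. Let $F$ be any of $B,P,\overline\Cur$. Then $F_W^+=F_W$, while $F_K^+$ is acyclic for $K\supsetneq W$. For $B$ this holds because $K^+$ is the product of a manifold and $[0,\infty)$, and so has no Borel--Moore homology. For $P$ and $\overline\Cur$ it follows from \eqref{sweep}, with any $u\in V_{\Gamma_K}$ such that $\langle\chi,u\rangle>0$.

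Let $F^W\subset F(\A)$ be the sum of the terms $e_{I,K}F_K^+$ with $K\supset W$. It is a subcomplex, in which the terms with $K\ne W$ form an acyclic subcomplex. The projection onto the quotient is thus a quasi-isomorphism
\[
F^W\to R_W\otimes_\Q F_W.
\]
Here $R_W$ is a finite dimensional complex, independent of $F$, with basis the symbols $e_{I,W}$.

Now consider the sum of the inclusions, $\bigoplus_WF^W\to F(\A)$. Filter the source by the codimension of $W$, and the target by the codimension of the layer indexing each term. The associated graded map is the sum of the above projections. Therefore
\[
H^*(F(\A))\simeq\bigoplus_W H^*(R_W)\otimes_\Q H^*(F_W).
\]
The maps $B\to\overline\Cur\leftarrow P$ respect the subcomplexes $F_K^+$, hence also this decomposition. The two images agree in every summand, so they agree.
\end{proof}

The following general result is proved in \cite[Section 6]{HS}.

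\begin{theorem}[Halperin--Stasheff]\label{descent}
Let $A,A'$ be nonnegatively graded DGAs over $\Q$ whose cohomology is connected and finite dimensional in each degree. Let $f:H^*(A)\to H^*(A')$ be an isomorphism of graded algebras. If $f_\CC$ is induced by a chain of quasi-isomorphisms of nonnegatively graded DGAs over $\CC$ joining $A_\CC$ to $A'_\CC$, then $f$ is induced by such a chain over $\Q$.
\end{theorem}

The algebras $\D(\A)$ and $N(\A)$ may be nonzero in negative degrees, but this is harmless. Their cohomology is that of the connected space $M$, and connected cohomology is all that the usual construction of a minimal model requires. The usual lifting property also holds: given a quasi-isomorphism $g:A\to A'$ and a homomorphism $\mu:\mathfrak M\to A'$ from a minimal algebra, there is $\nu:\mathfrak M\to A$ such that $g\nu$ and $\mu$ agree in cohomology. Indeed, tensor $A$ with the free DGA on an acyclic complex, so as to extend $g$ to a surjective quasi-isomorphism. Then lift $\mu$ one generator at a time, and project back to $A$.

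\begin{proposition}\label{model}
The DGA $N(\A)$ and the space $\M(\A)$ have isomorphic minimal models over $\Q$.
\end{proposition}
\begin{proof}
Let $\mathfrak M\to N(\A)$ be a minimal model. Lifting along the arrows of Theorem \ref{complex} gives a quasi-isomorphism $\mathfrak M_\CC\to\Omega(M)$. Let $A_{PL}(M)$ be Sullivan's algebra of rational polynomial forms. Then $\Omega(M)$ is joined to $A_{PL}(M)_\CC$ by quasi-isomorphisms which induce the de Rham isomorphism \cite[\S11]{FHT}. By Proposition \ref{rational}, the resulting isomorphism $H^*(\mathfrak M)_\CC\to H^*(A_{PL}(M))_\CC$ is defined over $\Q$. Theorem \ref{descent} now shows that $\mathfrak M$ is a minimal model of $A_{PL}(M)$.
\end{proof}

\begin{theorem}[De Concini--Gaiffi]\label{main}
Let $\A$ and $\mathcal B$ be toric arrangements in $T$ with the same combinatorial data, that is, suppose there is an isomorphism of posets $\tilde\A\to\tilde{\mathcal B}$ preserving the lattice of each layer. Then $\M(\A)$ and $\M(\mathcal B)$ have the same rational homotopy type.
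\end{theorem}
\begin{proof}
The algebra $N$ depends only on $X^*(T)$, and its subcomplex $N_W$ depends only on $\Gamma_W$. The components of an intersection of members of $\tilde\A$ are their minimal upper bounds in the poset. So the summands of $N(\A)$, its differential \eqref{diff} and its product \eqref{prod} can be read off from the combinatorial data. Numbering corresponding layers in the same way, we get $N(\A)\simeq N(\mathcal B)$, and Proposition \ref{model} concludes the proof.
\end{proof}

\end{document}
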